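\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pp}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\pr}{\mathsf{r}}
\newcommand{\ch}[1]{\mathsf{#1}}
\newcommand{\lb}[1]{\mathit{#1}}
\newcommand{\la}{\lambda}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Msg}{\mathcal{M}}
\newcommand{\inact}{\mathbf{0}}
\newcommand{\inw}{\mathsf{in}}
\newcommand{\outw}{\mathsf{out}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\Fault}{\mathsf{Fault}}
\newcommand{\Exceed}{\mathsf{Exceed}}
\newcommand{\act}{\mathsf{act}}

\begin{document}

\title{Choice Width: Deciding Progress of Asynchronous Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}

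\begin{abstract}
Progress of asynchronous multiparty sessions is undecidable, and the methods that handle unbounded queues are either incomplete or restrict the whole communication pattern. We show that only the messages which select branches have to be restricted. The choice width of a network is the tree-width of its message sequence charts after the other messages are erased. We give a procedure that decides progress for every network of finite choice width, although reachability is already undecidable at width one. When the branch-selecting messages fit in buffers of a given size the problem is PSPACE-complete, however many other messages accumulate. The restriction is sharp, both among minor-closed classes of charts and among communication topologies. The results carry over to precise asynchronous multiparty subtyping.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

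\emph{Multiparty sessions}~\cite{HYC16} model protocols in which a fixed set of participants exchange labelled messages. When communication is asynchronous the messages wait in FIFO queues, and the property one is after is \emph{progress}: no participant waits forever for a message, and no message waits forever for its reader. Two participants with unbounded queues can simulate a Turing machine~\cite{BZ83}, so progress is undecidable. The problem is then to find large classes of sessions for which it can be decided.

One line of work starts from global types and enlarges the set of typable sessions by \emph{asynchronous subtyping}~\cite{MYH09,GPPSY21}. This relation is undecidable~\cite{BCZ17,LY17}. Its known decidable fragments concern two parties, and either limit the buffers or require inputs or outputs to offer a single label~\cite{BCZ17,LY17,BCZ18}. Beyond them there are sound but incomplete algorithms~\cite{BCLYZ21,CYV22,BKM24}.

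Dagnino, Giannini and Dezani-Ciancaglini~\cite{DGD23} dispense with subtyping by letting outputs and inputs occur separately in global types. Their types guarantee progress under two conditions, boundedness and balancing. Balancing is again undecidable. They approximate it by a sound algorithm, which lets a queue grow provided the surplus commutes with later outputs, up to labels that the receiver treats alike.

Exact procedures come from the theory of communicating automata. They apply when executions can be rescheduled with bounded queues~\cite{GKM07,LY19}, when message sequence charts have bounded tree-width~\cite{MP11,BDFLLS21}, when the topology is acyclic~\cite{LMP08}, or when the words sent belong to bounded languages~\cite{BFS22}. Each of these conditions constrains \emph{all} messages. A feedback loop that makes choices while its backlog grows typically violates all four.

In the present paper we show that it is enough to constrain the messages that carry choices. Call a message a \emph{signal} if its label may influence the continuation of the receiver, and \emph{data} otherwise. The \emph{choice graph} of an execution is its message sequence chart without the arrows of data. We may also omit the arrows of any channel whose signals follow a fixed pattern $w_1^*\cdots w_m^*$. The \emph{choice width} of a network is the supremum of the tree-widths of its choice graphs. It is finite in each of the four cases above, and it places no limit on the amount of data or on the way data circulates. We prove the following results.
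\begin{itemize}
\item Progress is decidable for all networks of finite choice width. The procedure needs no bound in advance and never gives a wrong answer on other networks (Theorem~\ref{thm:main}).
\item Deciding whether a network has progress with at most $k$ signals per channel is PSPACE-complete, with data unbounded. The problem is polynomial for fixed $k$ and a fixed number of participants and channels (Theorem~\ref{thm:pspace}).
\item Progress is decidable over a minor-closed class of choice graphs if and only if the class has bounded tree-width. It is decidable over a given set of branching channels if and only if they form a forest (Theorems~\ref{thm:minor} and~\ref{thm:topology}).
\item The same procedures decide precise asynchronous multiparty subtyping on the corresponding classes of types (Corollary~\ref{cor:sub}).
\end{itemize}

These results cannot be obtained by exploring reachable states, because reachability is undecidable even without signals (Proposition~\ref{prop:reach}). We use instead a feature of progress itself. Let every participant pick a run on its own, subject only to receiving the signals that are sent. Causality is not checked, and neither are the labels or the number of the data. We call such a tuple of runs a \emph{sketch}. If the network has progress, then every sketch is realised by some computation. So a sketch that looks like a failure proves that there is a failure, even when the sketch itself cannot be executed. Moreover, looking like a failure amounts to finitely many comparisons between numbers of messages.

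Our \emph{running example} is a web crawler with a dispatcher $\ch d$, a fetcher $\ch f$ and a ranker $\ch r$, which run the processes $D$, $F$ and $R$:
\begin{align*}
D&=\ch{df}!\lb{url};\ch{rd}?\{\lb{one};D,\ \lb{two};\ch{df}!\lb{url};D\}\\
F&=\ch{df}?\lb{url};\ch{fr}!\{\lb{short};F,\ \lb{long};\ch{rf}?\{\lb{enough};F,\ \lb{more};\ch{fr}!\lb{rest};F\}\}\\
R&=\ch{fr}?\{\lb{short};\ch{rd}!\lb{one};R,\ \lb{long};\ch{rf}!\{\lb{enough};\ch{rd}!\lb{one};R,\ \lb{more};\ch{fr}?\lb{rest};\ch{rd}!\lb{two};R\}\}
\end{align*}
Here $\ch{df}$ is the channel from $\ch d$ to $\ch f$, and $!$ and $?$ denote output and input. In each round the fetcher takes an address and describes the page. If the page is long, the ranker may ask for the rest of it. The ranker then tells the dispatcher to issue one or two new addresses. Each $\lb{two}$ adds an address to the loop, so no schedule keeps the queues bounded, and the message sequence charts contain arbitrarily large grids as minors. However, $\lb{url}$ and $\lb{rest}$ are data. Once they are erased, the rounds form a chain and the choice width is finite.

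\subsubsection*{Outline}
Section~\ref{sec:calculus} presents the calculus. Section~\ref{sec:sketch} characterises progress by means of sketches. Section~\ref{sec:width} introduces choice width and proves the main theorem. Section~\ref{sec:buffers} gives the complexity for bounded signal buffers, and Section~\ref{sec:frontier} the matching undecidability results. Section~\ref{sec:sub} deals with subtyping, and Section~\ref{sec:related} with related and future works.

\section{A Calculus of Asynchronous Sessions}\label{sec:calculus}

We use the calculus of~\cite{DGD23}, except that several channels may connect the same participants. Every channel $c$ has a \emph{sender} and a different \emph{receiver}. We write $\pp\q$ for the channel from $\pp$ to $\q$ when there is only one.

\begin{defi}[Processes and networks]
\emph{Processes} are the regular, possibly infinite, terms generated by
\[
P::=\inact\mid c!\{\la_i;P_i\}_{i\in I}\mid c?\{\la_i;P_i\}_{i\in I}
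\]
where $I$ is finite and non-empty and the labels $\la_i$ are distinct. A \emph{network} $\Nt$ assigns a process to each of finitely many participants. These include both ends of every channel used. Only the sender of $c$ outputs on $c$, and only its receiver inputs on $c$.
\end{defi}

Braces around a single branch and trailing $\inact$ are omitted. Algorithms receive a process as the finite graph of its distinct subprocesses, whose edges are labelled by \emph{actions} $c!\la$ and $c?\la$.

A \emph{session} $\Nt\parallel\Msg$ is a network together with a finite word $\Msg(c)$ of labels for each channel $c$. For $j\in I$, a participant at $c!\{\la_i;P_i\}_{i\in I}$ can append $\la_j$ to $\Msg(c)$ and become $P_j$. A participant at $c?\{\la_i;P_i\}_{i\in I}$ can remove $\la_j$ from the front of $\Msg(c)$, if it is there, and become $P_j$. An \emph{execution} of $\Nt$ is a finite or infinite sequence of such transitions starting with empty queues.

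In a \emph{lockstep transition} every participant that can move performs exactly one action. These actions commute, so we regard a lockstep computation as an execution by ordering them arbitrarily. A lockstep computation is \emph{complete} if it is infinite or ends in a session where nobody can move.

\begin{defi}[Progress]
A network has \emph{progress} if, in every complete lockstep computation, every participant that reaches an input choice eventually leaves it, and every message sent is eventually read.
\end{defi}

This is the progress property of~\cite{DGD23} for $\Nt\parallel\emptyset$. Deadlock-freedom, which is listed there as a third requirement, follows from these two.

It is convenient to forget the interleaving. A \emph{run} of $\pp$ is a finite or infinite path from the process of $\pp$ in its graph. Let $\sigma=(\sigma_\pp)_\pp$ be a tuple of runs, one for each participant. We write $\outw_c(\sigma)$ and $\inw_c(\sigma)$ for the finite or infinite words of labels output and input on $c$. The \emph{history} of an execution is the tuple of runs that it induces. In a history $\inw_c\preceq\outw_c$, where $\preceq$ is the prefix order.

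\begin{defi}[Faulty tuples]\label{def:faulty}
Let $\sigma$ be a tuple of runs.
\begin{enumerate}
\item A participant is \emph{maximal} in $\sigma$ if its run is infinite or ends in $\inact$.
\item A participant is \emph{stuck} in $\sigma$ if its run ends in some $c?\{\la_i;P_i\}_{i\in I}$ and, for $n=|\inw_c(\sigma)|$, the word $\outw_c(\sigma)$ has no $(n+1)$-th label or has one different from all the $\la_i$.
\item The tuple $\sigma$ is \emph{faulty} if every participant is maximal or stuck, and either some participant is stuck or $|\inw_c(\sigma)|<|\outw_c(\sigma)|$ for some $c$.
\end{enumerate}
A history is \emph{perfect} if all participants are maximal and $\inw_c=\outw_c$ for all $c$.
\end{defi}

\begin{lem}\label{lem:history}
The history of a complete lockstep computation is either perfect or faulty. A network has progress if and only if all these histories are perfect.
\end{lem}
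\begin{proof}
A participant that is not maximal is unable to move after its last action. Outputs are always possible, so it is at an input choice, say on $c$. If a further message is ever sent on $c$, the first unread one stays at the front of the queue and is not accepted. Hence the participant is stuck. Both statements now follow from the definitions.
\end{proof}

\section{Sketching Computations}\label{sec:sketch}

In this section we show that Lemma~\ref{lem:history} remains true when histories are replaced by a much larger set of tuples, defined with no reference to time. We first separate signals from data.

\begin{defi}[Views]\label{def:view}
A \emph{view} of $\Nt$ gives, for each channel $c$, a map $h_c$ from the labels of $\Nt$ to $\Gamma\cup\{\epsilon\}$, where $\Gamma$ is a finite alphabet. For every input choice $c?\{\la_i;P_i\}_{i\in I}$ occurring in $\Nt$ we require that
\begin{enumerate}
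\item\label{v1} $h_c(\la_i)=\epsilon$ holds for all $i\in I$ or for none;
\item\label{v2} $h_c(\la_i)=h_c(\la_j)$ implies $P_i=P_j$.
\end{enumerate}
A label $\la$ on $c$ is \emph{data} if $h_c(\la)=\epsilon$, and a \emph{signal} otherwise.
\end{defi}

We extend $h_c$ letter by letter to finite and infinite words. The identity is always a view. For the crawler we use the view that erases $\lb{url}$ and $\lb{rest}$ and keeps the other labels. Data may have several labels, and a participant may receive a data label that it does not accept. A view assumes nothing about the correctness of the network.

For the rest of the section we fix a network and a view.

\begin{defi}[Sketches]
A \emph{sketch} is a tuple of runs $\sigma$ such that, for every channel $c$,
\[h_c(\inw_c(\sigma))\preceq h_c(\outw_c(\sigma)).\]
\end{defi}

Every history is a sketch. On the other hand, a sketch may read data that are never sent, or read them with the wrong labels, or contain causal cycles.

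Two runs of a participant \emph{agree} if, up to the length of the shorter one, they go through the same subprocesses and differ at most in the labels of inputs. A tuple $\rho$ \emph{extends} $\sigma$ if, for every $\pp$, the run $\rho_\pp$ agrees with $\sigma_\pp$ and is at least as long.

\begin{lem}[Realisation]\label{lem:real}
If $\Nt$ has progress, then every sketch is extended by the history of a complete lockstep computation.
\end{lem}
\begin{proof}
Given a sketch $\sigma$, we build a complete lockstep computation by resolving the output choices as follows. Suppose that $\pp$ has performed $j$ actions and is at an output choice. If $j<|\sigma_\pp|$, it takes the $(j+1)$-th action of $\sigma_\pp$. Otherwise it takes any branch.

We show by induction on the actions performed that the current history $\rho$ satisfies this invariant: $\rho_\pp$ agrees with $\sigma_\pp$ for all $\pp$. In particular, the prescribed outputs are available. Outputs preserve the invariant, and so do actions beyond the end of $\sigma_\pp$.

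It remains to consider a participant $\q$ at $c?\{\la_i;P_i\}_{i\in I}$ that reads $\la_b$, while the next action of $\sigma_\q$ reads $\la_a$. We claim that $h_c(\la_a)=h_c(\la_b)$, which gives $P_a=P_b$ by Definition~\ref{def:view}(\ref{v2}). By Definition~\ref{def:view}(\ref{v1}), either both labels are data, and the claim holds, or both are signals. In the second case $\q$ has so far read the same number $m$ of signals on $c$ in $\rho$ and in $\sigma$, again by Definition~\ref{def:view}(\ref{v1}). Since $\sigma$ is a sketch, $h_c(\la_a)$ is the $(m+1)$-th letter of $h_c(\outw_c(\sigma))$. Since queues are FIFO, $h_c(\la_b)$ is the $(m+1)$-th letter of $h_c(\outw_c(\rho))$. By the invariant for the sender of $c$, one of these two words is a prefix of the other. This proves the claim.

By progress, all participants are maximal in the history of the whole computation. A maximal run that agrees with $\sigma_\pp$ cannot be shorter than $\sigma_\pp$.
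\end{proof}

When $\rho$ extends $\sigma$, we call an action of $\rho_\pp$ \emph{late} if its position is greater than $|\sigma_\pp|$.

\begin{lem}\label{lem:late}
Consider an execution whose history extends $\sigma$. Its first late action, if there is one, is performed by a participant that is neither maximal nor stuck in $\sigma$.
\end{lem}
\begin{proof}
A participant that is maximal in $\sigma$ has no late actions. Suppose that the first late action is performed by a participant stuck on $c$, and let $n=|\inw_c(\sigma)|$. This action is the $(n+1)$-th input on $c$. The $(n+1)$-th output on $c$ comes earlier, so it is not late. Hence it occurs in $\sigma$, with the label that the input accepts. This contradicts Definition~\ref{def:faulty}(2).
\end{proof}

We can now state the characterisation on which all our algorithms rest.

\begin{thm}[Characterisation of progress]\label{thm:char}
A network has progress if and only if it has no faulty sketch.
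\end{thm}
\begin{proof}
If progress fails, Lemma~\ref{lem:history} gives a faulty history, which is a sketch. Conversely, assume progress and let $\sigma$ be a sketch in which every participant is maximal or stuck. By Lemmas~\ref{lem:real} and~\ref{lem:history}, $\sigma$ is extended by a perfect history $\rho$. By Lemma~\ref{lem:late} there are no late actions, so $\sigma$ and $\rho$ differ at most in the labels of inputs. Then all participants are maximal in $\sigma$ and $|\inw_c(\sigma)|=|\outw_c(\sigma)|$ for all $c$. Thus $\sigma$ is not faulty.
\end{proof}

\begin{rem}[Initial queues]
Everything so far also holds for a session $\Nt\parallel\Msg$, if $\Msg(c)$ is prepended to $\outw_c$. Its faulty sketches correspond to those of the network in which each sender begins by outputting its part of $\Msg$. So nothing is lost by starting with empty queues.
\end{rem}

\section{Deciding Progress}\label{sec:width}

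By Theorem~\ref{thm:char} we have to search for a faulty sketch. We first define the class of networks for which this search can be confined to graphs of bounded tree-width. We then show how to carry out the search, and how to recognise that it was exhaustive.

\subsection{Choice width}

A \emph{pattern} is a language $w_1^*\cdots w_m^*$ with $w_1,\dots,w_m\in\Gamma^+$. A \emph{profile} $\Pi$ of $\Nt$ is a view together with a pattern $L_c$ for some, possibly none, of the channels $c$.

\begin{defi}[Choice graph and choice width]
The \emph{choice graph} of a sketch has the occurrences of actions as vertices. It joins consecutive actions of the same run. For every channel without a pattern, it also joins the $j$-th input of a signal to the $j$-th output of a signal.

We set $\wid_\Pi(\Nt)=\infty$ if some finite execution has $h_c(\outw_c)\notin L_c$ for a channel $c$ with a pattern. Otherwise $\wid_\Pi(\Nt)$ is the supremum of the tree-widths of the choice graphs of the finite executions. The \emph{choice width} of $\Nt$ is the minimum of $\wid_\Pi(\Nt)$ over all profiles.
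\end{defi}

By the tree-width of a sketch we mean that of its choice graph.

\begin{exa}
A choice graph of the crawler is a sequence of rounds of bounded size, each joined to the next by at most three edges. So its choice width is finite. Now keep all the arrows, and let the ranker report $\lb{two}$ exactly $m-1$ times and then always $\lb{one}$. Eventually the address issued in round $i$ is fetched in round $i+m$. Contracting each round to a vertex, we get a graph containing the $m\times m$ grid.
\end{exa}

\begin{exa}\label{ex:audit}
Signals may accumulate too. Let $\pp,\q,\pr$ run $P,Q,R$, where
\begin{align*}
P&=\pp\q!\{\lb{item};\pp\q!\lb{item};\q\pp?\lb{item};\pp\pr!\lb{item};\pr\pp?\lb{ack};P,\ \lb{stop};\pp\pr!\lb{stop};P'\}\\
P'&=\q\pp?\{\lb{item};P',\ \lb{stop};\pp\pr!\lb{done}\}\\
Q&=\pp\q?\{\lb{item};\q\pp!\lb{item};Q,\ \lb{stop};\q\pp!\lb{stop}\}\\
R&=\pp\pr?\{\lb{item};\pr\pp!\lb{ack};R,\ \lb{stop};\pp\pr?\lb{done}\}
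\end{align*}
In each round $\pp$ submits two items and collects one. If it stops after $n$ rounds, it collects the other $n$ items and then releases $\pr$. This network has progress. Erasing $\lb{ack}$ and $\lb{done}$, and giving every channel the pattern $\lb{item}^*\lb{stop}^*$, we see that its choice width is~$1$.

The progress theorem of~\cite{DGD23} does not apply to this network. Suppose that it had a bounded global type, weakly balanced with the empty queue. The path of the type in which $\pp$ stops after $n$ rounds would be an execution of the network. By boundedness and regularity, $\pr$ would act in it at least once every $b$ steps until it terminates, with $b$ independent of $n$. But between its last acknowledgement and its reading of $\lb{done}$, participant $\pr$ acts once, while $\pp$ acts more than $n$ times.
\end{exa}

\subsection{Counting on graphs of bounded tree-width}

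We rely on two facts about tree-width. A countable graph has tree-width at most $k$ if all its finite subgraphs do~\cite{Tho89}. The finite graphs of tree-width at most $k$ are characterised by a finite set of excluded minors, computable from $k$~\cite{Lag98}.

We also need monadic second-order logic (MSO) with some arithmetic, on structures with finitely many unary and binary relations. The next lemma is a standard consequence of the theorems of Rabin and Parikh; a more general decidability theorem is in~\cite{HPR24}.

\begin{lem}\label{lem:mso}
Let $k\ge0$ and let $\varphi(X_1,\dots,X_m)$ be an MSO formula. Consider the vectors $(|A_1|,\dots,|A_m|)$ such that $A_1,\dots,A_m$ are finite sets satisfying $\varphi$ in some countable structure of tree-width at most $k$. These vectors form an effectively semilinear set.
\end{lem}
\begin{proof}
We code structures by labellings of the infinite binary tree, using $k+1$ colours. A node may introduce one element and give it a colour. At any node, a colour names the element introduced with that colour at the nearest ancestor, the node itself included. A node also lists atomic facts about the elements named there.

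Every such tree defines a structure of tree-width at most $k$. Conversely, take a decomposition of width at most $k$ of a countable structure. By repeating bags and adding empty ones, we make it a full binary tree in which each bag has at most one element absent from the bag of its parent. Colouring from the root, with distinct colours within each bag, gives a code.

Identify each element with the node that introduces it. The relations are then MSO-definable in the code. By Rabin's theorem~\cite{Rab69} we can compute a parity tree automaton accepting the codes, with marks for $A_1,\dots,A_m$, that satisfy $\varphi$. We can also compute the set $E$ of states from which some tree without marks is accepted. Form a context-free grammar whose nonterminals are the states. A transition from $s$ to $(s_0,s_1)$ gives the production $s\to u\,s_0s_1$, where $u$ lists the marks of the letter read. Each $s\in E$ gives $s\to\epsilon$. A tree with finitely many marks has all of them in a finite top part, and the acceptance condition depends only on the subtrees below that part. So the required set is the Parikh image of this grammar, which is effectively semilinear~\cite{Par66}.
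\end{proof}

A \emph{counting condition} is a finite disjunction of statements of the form ``there are finite sets $X_1,\dots,X_m$ such that $\varphi(X_1,\dots,X_m)$ and $\pi(|X_1|,\dots,|X_m|)$'', with $\varphi$ in MSO and $\pi$ in Presburger arithmetic. Counting conditions are closed under conjunction and disjunction. By Lemma~\ref{lem:mso}, their satisfiability in countable structures of tree-width at most $k$ is decidable.

Fix a profile. We represent a sketch by its choice graph, with one binary relation for consecutive actions and one for matched signals. Unary predicates record the participant and the edge of the process taken by each action. A sketch is \emph{admitted} if, for each channel $c$ with a pattern, every finite prefix of $h_c(\inw_c)$ belongs to $L_c$.

\begin{lem}\label{lem:define}
One can compute a counting condition defining the admitted sketches, and another defining the admitted faulty sketches.
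\end{lem}
\begin{proof}
In MSO we can say that the actions of each participant form a finite or infinite run of its process. We can define the order along a run, the finiteness of a set of actions, and the subprocess in which a finite run ends. We can also express regular and $\omega$-regular properties of the word spelled by a set of actions of one run. This covers the requirement on the prefixes of $h_c(\inw_c)$.

For a channel without a pattern, we say that the matching is an order-preserving bijection between an initial segment of the signal outputs and all the signal inputs, and that it preserves the value of $h_c$. There are no other matched pairs.

Let $c$ have the pattern $w_1^*\cdots w_m^*$, and put $v=h_c(\inw_c)$. If $v$ is finite, it belongs to the pattern. If $v$ is infinite, K\"onig's lemma, applied to the obvious automaton for the pattern, gives $v\in w_1^*\cdots w_{j-1}^*w_j^\omega$ for some $j$. Hence $v\preceq h_c(\outw_c)$ is equivalent to the following. The signal inputs split into consecutive blocks $Y_1,\dots,Y_j$ with $j\le m$, and an initial segment of the signal outputs splits into consecutive blocks $X_1,\dots,X_j$. For each $i$, either $X_i$ and $Y_i$ both spell words of $w_i^*$ and $|X_i|=|Y_i|$, or $i=j$ and both spell $w_j^\omega$. This is a counting condition.

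Being maximal is expressible in MSO. Let $Y$ be the set of all inputs on $c$. A participant whose run ends in an input choice on $c$ is stuck in two cases. Either the set $X$ of all outputs on $c$ is finite and $|X|\le|Y|$, or some output on $c$ has a label that the choice does not accept and the set $X$ of earlier outputs on $c$ satisfies $|X|=|Y|$. Finally, $|\inw_c|<|\outw_c|$ holds if and only if $Y$ is finite and smaller than some finite set of outputs on $c$.
\end{proof}

\subsection{The decision procedure}

The procedure is made of two tests.
\begin{itemize}
\item $\Fault(\Pi,k)$ holds if there is an admitted faulty sketch of tree-width at most $k$.
\item $\Exceed(\Pi,k)$ holds if there is a finite admitted sketch, of tree-width at most $k+1$, which either has tree-width $k+1$ or has $h_c(\outw_c)\notin L_c$ for some channel $c$ with a pattern.
\end{itemize}
Both are decidable by Lemmas~\ref{lem:mso} and~\ref{lem:define}. For the second, note that containing one of the excluded minors for tree-width $k$ is expressible in MSO.

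\begin{lem}\label{lem:tests}
The following hold.
\begin{enumerate}
\item If $\Nt$ has progress, then $\Fault(\Pi,k)$ is false.
\item If $\wid_\Pi(\Nt)\le k$ and $\Nt$ does not have progress, then $\Fault(\Pi,k)$ is true.
\item If $\wid_\Pi(\Nt)>k$, then $\Exceed(\Pi,k)$ is true.
\item If $\wid_\Pi(\Nt)\le k$ and $\Nt$ has progress, then $\Exceed(\Pi,k)$ is false.
\end{enumerate}
\end{lem}
\begin{proof}
(1). This follows from Theorem~\ref{thm:char}.

(2). Take the faulty history given by Lemma~\ref{lem:history}. Each finite prefix of $h_c(\inw_c)$ is the signal word sent on $c$ in some finite execution, so the history is admitted. Each finite subgraph of its choice graph lies in the choice graph of a finite execution. Hence its tree-width is at most $k$.

(3). Take a shortest execution that has tree-width greater than $k$ or violates a pattern. Its last action adds one vertex to a graph of tree-width at most $k$, so its tree-width is at most $k+1$. Every prefix of a signal word received in it is the signal word sent in a shorter execution. So its history is admitted, and it witnesses $\Exceed(\Pi,k)$.

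(4). By Lemma~\ref{lem:real}, a finite sketch $\sigma$ is extended by the history $\rho$ of some finite execution. Signals occur at the same positions in agreeing runs, so the choice graph of $\sigma$ is a subgraph of that of $\rho$. Moreover $\outw_c(\sigma)$ is the word sent on $c$ in some prefix of that execution. Thus $\sigma$ has tree-width at most $k$ and violates no pattern.
\end{proof}

\begin{thm}[Decidability of progress]\label{thm:main}\
\begin{enumerate}
\item Given $\Nt$, $\Pi$ and $k$, it is decidable whether $\Nt$ has progress and $\wid_\Pi(\Nt)\le k$.
\item There is a procedure which, given only $\Nt$, terminates whenever $\Nt$ has finite choice width. Whenever it terminates, it correctly says whether $\Nt$ has progress.
\end{enumerate}
\end{thm}
\begin{proof}
(1). By Lemma~\ref{lem:tests}, the property holds if and only if both tests are false.

(2). Enumerate the pairs $(\Pi,k)$ and run both tests on each. Answer ``no'' if $\Fault(\Pi,k)$ is true, answer ``yes'' if both tests are false, and otherwise go on. The answers are correct by Lemma~\ref{lem:tests}(1) and by Item~(1). At a pair with $\wid_\Pi(\Nt)\le k$ the procedure stops, by Lemma~\ref{lem:tests}(2) if progress fails, and by Item~(1) if it holds.
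\end{proof}

Once progress is established, further questions become decidable.

\begin{cor}\label{cor:semi}
Let $\Nt$ have progress and finite choice width. For each tuple of subprocesses, the vectors of queue lengths of the reachable sessions with those subprocesses form an effectively semilinear set. In particular, reachability of subprocesses and boundedness of queues are decidable.
\end{cor}
\begin{proof}
The procedure finds $\Pi$ and $k$ with $\wid_\Pi(\Nt)\le k$. As in Lemma~\ref{lem:tests}(4), all finite sketches are admitted and have tree-width at most $k$. Let $\sigma$ be a finite sketch with $|\inw_c(\sigma)|\le|\outw_c(\sigma)|$ for all $c$. Realise it by Lemma~\ref{lem:real} and delete the late actions. Every remaining input keeps its matching output, so what remains is an execution. It reaches the final subprocesses of $\sigma$ with queue lengths $|\outw_c(\sigma)|-|\inw_c(\sigma)|$. Conversely, the history of every finite execution is a sketch of this kind. Now apply Lemmas~\ref{lem:mso} and~\ref{lem:define}.
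\end{proof}

\section{Bounded Signals, Unbounded Data}\label{sec:buffers}

The procedure above goes through MSO, and we claim no elementary bound for it. In protocols such as the crawler, signals can be read soon after they are sent, and a direct algorithm is available. Fix a view and $k\ge1$.

\begin{defi}[Buffered networks]
An execution is \emph{$k$-buffered} if no channel ever contains more than $k$ signals. A network is \emph{$k$-buffered} if the history of each complete lockstep computation is also the history of a $k$-buffered execution.
\end{defi}

The crawler is $1$-buffered, since its rounds can be executed one after the other. A $k$-buffered network with progress has finite choice width. Indeed, by Lemma~\ref{lem:real} it suffices to consider $k$-buffered executions. These have path decompositions whose bags contain the current action, the previous action of each participant and the pending signal outputs.

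The \emph{$k$-skeleton} of $\Nt$ is a finite transition system. A state consists of a subprocess for each participant and a word in $\Gamma^{\le k}$ for each channel. Initially these are the given processes and the empty words. A transition is an action of one participant. Outputs and inputs of data are always allowed and change no word. An output $c!\la$ of a signal appends $h_c(\la)$, if there is room. An input $c?\la$ of a signal removes $h_c(\la)$ from the front. Each finite or infinite path from the initial state induces a sketch, which we call a \emph{$k$-sketch}. The history of a $k$-buffered execution is a $k$-sketch.

A participant is \emph{congested} in a $k$-sketch if its run ends in an output choice on $c$ that offers a signal, and exactly $k$ of the signals sent on $c$ are unread. A $k$-sketch is \emph{$k$-faulty} if every participant is maximal, stuck or congested, and either some participant is not maximal or $|\inw_c|<|\outw_c|$ for some $c$.

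\begin{lem}\label{lem:kchar}
A network has progress and is $k$-buffered if and only if it has no $k$-faulty $k$-sketch.
\end{lem}
\begin{proof}
Assume that $\Nt$ has progress and is $k$-buffered. Let $\sigma$ be a $k$-sketch in which every participant is maximal, stuck or congested. Append to the run of each congested participant the output of a signal. The result is still a sketch, so it is extended by a perfect history, and this is the history of a $k$-buffered execution. By Lemma~\ref{lem:late}, the first action of this execution that is late for $\sigma$ would be one of the appended outputs, say on $c$. At that moment the sender has sent all its signals of $\sigma$, and the receiver has read at most its signals of $\sigma$. So $c$ already contains $k$ signals, which is impossible. Hence no action is late, and $\sigma$ is not $k$-faulty, as in Theorem~\ref{thm:char}.

Conversely, assume that there is no $k$-faulty $k$-sketch, and let $\rho$ be the history of a complete lockstep computation. Replay $\rho$ by visiting the participants cyclically. Each performs its next action of $\rho$ if the queues allow it and no channel gets more than $k$ signals. This gives a $k$-buffered execution whose history $\sigma$ consists of prefixes of the runs of $\rho$.

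If $\sigma_\pp=\rho_\pp$, then $\pp$ is maximal or stuck in $\rho$. It is so in $\sigma$ too, because $\outw_c(\sigma)\preceq\outw_c(\rho)$. If $\sigma_\pp\ne\rho_\pp$, then the next action of $\pp$ is never possible. If it is an input, its matching output is not in $\sigma$, and $\pp$ is stuck. If it is an output, it is a signal on a channel that stays full, and $\pp$ is congested. Since $\sigma$ is not $k$-faulty, all participants are maximal and all messages are read. Thus $\sigma=\rho$, and $\rho$ is perfect and is the history of a $k$-buffered execution.
\end{proof}

To bound the search we use a standard estimate on weighted paths.

\begin{lem}\label{lem:short}
Consider a graph with $s\ge2$ vertices and edge weights in $\{-1,0,1\}^n$. Impose on each coordinate of the total weight of a path one of the conditions $=0$, $\ge0$, $\le0$. If some path between two given vertices satisfies the conditions, then one of length $(ns)^{O(n)}$ does.
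\end{lem}
\begin{proof}
Cut the path at the first visit of each vertex, and remove simple cycles from each piece until it is simple. The remaining path has length at most $s^2$ and visits the same vertices, so the removed cycles can be put back any number of times. They have at most $(2s+1)^n$ distinct weights. With slack variables, the conditions on their multiplicities become $n$ linear equations in $t\le(2s+1)^n+n$ unknowns, with coefficients bounded by $a=s^2$. By~\cite{Pap81}, such a system, if solvable in natural numbers, has a solution with entries at most $t(na)^{2n+1}$.
\end{proof}

\begin{thm}[Complexity]\label{thm:pspace}
Given a network, a view and $k\ge1$ in unary, deciding whether the network has progress and is $k$-buffered is PSPACE-complete. It takes polynomial time when $k$ and the numbers of participants and channels are fixed.
\end{thm}
\begin{proof}
We search nondeterministically for a $k$-faulty $k$-sketch. Let $n$ be the number of participants. Guess which runs are infinite and, for each finite run, its last subprocess. A participant that ends at an output must be congested, which can be read off the state of the skeleton. A participant that ends at an input on $c$ must be stuck, and we guess one of two reasons:
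\begin{itemize}
\item the number of inputs on $c$ minus the number of outputs on $c$ is $\ge0$;
\item some output on $c$ has a label that is not accepted, and the number of inputs on $c$ minus the number of earlier outputs on $c$ is $0$.
\end{itemize}
If all participants are maximal, we need instead an output on some $c$ such that the number of inputs on $c$ minus the number of earlier outputs on $c$ is $\le0$. The outputs mentioned in these conditions are marked when they occur, using one extra bit of state for each. We obtain at most $n$ integer counters, each updated finitely often and by at most one at a time.

A $k$-sketch of the guessed shape exists if and only if there is a finite path with the following two properties. First, it ends with the guessed subprocesses, all the marks set and the required channels full, and it satisfies the conditions on the counters. Second, for each participant with an infinite run, its last state lies on a cycle that contains an action of that participant, contains no action of a participant with a finite run, and updates no counter. For necessity, cut an infinite path late enough at a state visited infinitely often. For sufficiency, repeat the cycles in turn.

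Let $s$ be the number of states, extra bits included. Then $\log s$ is polynomial in the input. By Lemma~\ref{lem:short}, the path can be guessed step by step in space $O(n^2\log(ns))$, and the cycles are found by reachability searches. Savitch's theorem gives PSPACE. With the parameters fixed, $s$ is polynomial and the space is logarithmic, so the time is polynomial.

For hardness, take a deterministic linear bounded automaton and an input, and assume that the automaton halts only by accepting. Each tape cell is a participant that repeatedly sends its symbol to a controller and receives a new one. The controller stores the state and the head position. It sweeps over all cells again and again, simulating a step when it meets the head, and it terminates upon acceptance. No channel ever holds two messages. If the input is accepted, the cells wait forever. Otherwise the only complete history is perfect. So, with the identity view, the network has progress and is $1$-buffered if and only if the input is not accepted.
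\end{proof}

\section{The Frontier of Decidability}\label{sec:frontier}

We now show that the hypothesis of Theorem~\ref{thm:main} cannot be relaxed along two natural scales. In this section profiles have no patterns.

We start from the usual encoding of queue machines; compare~\cite{BCZ17,DGD23}. A queue machine has a transition function $\delta(s,a)=(s',b_1\cdots b_m)$. In state $s$ it removes the first symbol $a$ of its queue, appends $b_1\cdots b_m$ and moves to $s'$. It halts when the queue is empty, and halting is undecidable~\cite{Koz97}. Let
\[
P_s=\q\pp?\{a;\pp\q!b_1;\cdots;\pp\q!b_m;P_{s'}\}_a
\qquad\qquad
Q=\pp\q?\{a;\q\pp!a;Q\}_a .
\]
Participant $\pp$ outputs the initial queue and continues as $P_{s_0}$, where $s_0$ is the initial state, and $\q$ runs $Q$. If the machine halts, both wait forever. Otherwise both channels are read infinitely often. So this network has progress if and only if the machine does not halt.

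A variant explains why we could not go through reachability, and why Corollary~\ref{cor:semi} assumes progress.

\begin{prop}\label{prop:reach}
For networks of choice width at most $1$, it is undecidable whether a given participant can reach $\inact$.
\end{prop}
\begin{proof}
It is undecidable whether a queue machine reaches a given state $s$. In the encoding above put $P_s=\inact$. Replace every input choice $c?\{\la_i;P_i\}_{i\in I}$ by $d_c!\{\la_i;c?\la_i;P_i\}_{i\in I}$. Here $d_c$ leads to a new participant that reads any label and loops. Thus labels are guessed before they are read, and a wrong guess blocks. So $\pp$ can reach $\inact$ if and only if the machine reaches $s$. Erasing all labels is now a view, and its choice graphs are disjoint unions of paths.
\end{proof}

\begin{thm}[Dichotomy for graph classes]\label{thm:minor}
Let $\mathcal C$ be a minor-closed class of finite graphs. Consider the networks having a view for which the choice graphs of all finite executions are in $\mathcal C$. Some algorithm decides progress on all these networks if and only if $\mathcal C$ has bounded tree-width.
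\end{thm}
\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. If $\mathcal C$ has unbounded tree-width, it contains all planar graphs, since excluding a planar minor bounds the tree-width~\cite{RS86}. The choice graphs of the encoding of a queue machine are planar. To see this, draw the two runs on opposite sides of a cylinder, the messages of $\pp\q$ on the front and those of $\q\pp$ on the back. Messages of the same FIFO channel do not cross.
\end{proof}

The second scale is syntactic. A channel is \emph{branching} in $\Nt$ if some input choice on it has two different continuations. A set of channels is a \emph{forest} if it has no cycle when directions are ignored. Two channels between the same participants count as a cycle.

\begin{lem}\label{lem:forest}
If $\Nt$ has $n$ participants and its branching channels form a forest, then its choice width is at most $n+1$.
\end{lem}
\begin{proof}
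Take the view that is the identity on branching channels and erases all other labels. Given a finite history, we arrange its actions in a sequence of \emph{steps} that respects the order of each run. A step is either a matched pair of signals or a single unmatched action. The sequence need not be an execution.

We use induction on the number of participants. Choose a participant $\q$ with at most one branching channel, and arrange the actions of the others. Put each matched action of $\q$ in the step of its partner. Since the channel is FIFO, this respects the order of the run of $\q$. Insert the remaining actions of $\q$ as new steps in the appropriate places.

Now associate with each step the bag containing its actions and the last earlier action of every participant. These bags have size at most $n+2$ and form a path decomposition of the choice graph.
\end{proof}

\begin{thm}[Dichotomy for topologies]\label{thm:topology}
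Let $H$ be a finite set of channels. Progress is decidable for the networks whose branching channels all belong to $H$ if and only if $H$ is a forest.
\end{thm}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:forest} and Theorem~\ref{thm:main}. Suppose that $H$ contains a simple cycle. If the cycle is directed, use the encoding of queue machines, with further copies of $Q$ as relays.

Otherwise each participant on the cycle is a \emph{source} with two outgoing channels, a \emph{sink} with two incoming channels, or a \emph{relay}, and there are at least one source and one sink. We reduce from Post's problem: given non-erasing morphisms $f,g\colon A^*\to B^*$, is $f(u)=g(u)$ for some non-empty $u$? Let $\#$ be a new letter.

One distinguished source repeatedly chooses $a\in A$, and sends $f(a)$ on one of its channels and $g(a)$ on the other. After at least one letter it may choose to send $\#$ forever on both. It makes these choices by outputs to an auxiliary participant that reads any label and loops, and it keeps sending to this participant forever. Every other source chooses an infinite word over $B\cup\{\#\}$ and sends it on both its channels. Relays copy their input.

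Sinks work in rounds. In round $j$ a sink reads the $j$-th letter from each of its two channels. It is \emph{satisfied} in round $j$ if the two words agree on their first $j$ letters and the $j$-th letter is the first $\#$. The sinks and one more auxiliary participant are arranged in a ring of new channels, each with a single label. In each round, every member of the ring sends one token to its successor and receives one from its predecessor. A satisfied sink receives first, and so does the auxiliary member. An unsatisfied sink sends first. None of the new channels is branching.

Suppose that all sinks are satisfied in the same round $j$. Going around the cycle, we see that the two words of the distinguished source have the same first $j$ letters. So $f(u)\#=g(u)\#$ for the word $u$ that it chose. Conversely, given a solution $u$, all sources can send $f(u)\#^\omega$. Then all sinks are satisfied in the same round, the whole ring waits, and progress fails.

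If there is no solution, in each round some sink sends first, and so all members of the ring complete that round. Sources never wait, and they send infinitely many letters on each channel. Hence in every complete lockstep computation all runs are infinite and all channels are read infinitely often. The network has progress.
\end{proof}

\section{Asynchronous Subtyping}\label{sec:sub}

We finally apply our results to the precise subtyping of Ghilezan, Pantovi\'c, Proki\'c, Scalas and Yoshida~\cite{GPPSY21}. As in the rest of the paper, labels carry no payloads. \emph{Local types} $T$ have the syntax of processes, with roles $\pp$ in place of channels. The \emph{kind} of an action $\pp!\la$ or $\pp?\la$ is $\pp!$ or $\pp?$. For a finite or infinite sequence of actions $W$, let $\act(W)$ be the set of kinds occurring in it.

\begin{defi}[Subtyping~\cite{GPPSY21}]
\emph{Refinement} $\lesssim$ is the largest relation such that $W\lesssim W'$ implies that either both sequences are empty, or
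\[W=\alpha W_1,\qquad W'=C\alpha W_1',\qquad W_1\lesssim CW_1',\]
where the finite sequence $C$ has no action of the kind of $\alpha$, has no output if $\alpha$ is an input, and satisfies $\act(W_1)=\act(CW_1')$ if it is non-empty.

We have $T\leqslant T'$ if the following holds. Let $U$ be any tree obtained from $T$ by keeping one branch of each output choice, and $V$ any tree obtained from $T'$ by keeping one branch of each input choice. Then there are maximal paths $W$ of $U$ and $W'$ of $V$ with $W\lesssim W'$.
\end{defi}

Let the $j$-th action of a given kind in $W$ \emph{correspond} to the $j$-th action of that kind in $W'$.

\begin{lem}\label{lem:refine}
$W\lesssim W'$ if and only if
\begin{enumerate}
\item[(a)] for each kind, $W$ and $W'$ have the same sequence of labels of that kind;
\item[(b)] whenever an output precedes an input in $W'$, the corresponding output precedes the corresponding input in $W$.
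\end{enumerate}
\end{lem}
\begin{proof}
Unfold $W\lesssim W'$. Each action of $W$ in turn deletes the first remaining action of its kind in $W'$, which has the same label. An input is deleted only when no output remains before it. So (a) and (b) hold, provided that every action of $W'$ is deleted. Otherwise let $x$ be the first one that is not. Eventually $x$ is at the front of the rest of $W'$, and then the rest of $W$ has no action of the kind of $x$. The rest of $W$ is non-empty, so the next step uses a sequence $C$ containing $x$. This violates the condition on $\act$.

Conversely, assume (a) and (b). If $W$ is empty, so is $W'$. If $W=\alpha W_1$, write $W'=C\alpha W_1'$ at the first action of the kind of $\alpha$. By (b), $C$ has no output if $\alpha$ is an input. The pair $(W_1,CW_1')$ again satisfies (a) and (b), and (a) gives the condition on $\act$. We conclude by coinduction.
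\end{proof}

Let $\Nt(T,T')$ be the network with two participants $\ch s$ and $\ch e$ and two channels for each role $\pp$: a channel $o_\pp$ from $\ch s$ to $\ch e$ and a channel $i_\pp$ from $\ch e$ to $\ch s$. Participant $\ch s$ runs $T$, with $\pp!$ read as $o_\pp!$ and $\pp?$ as $i_\pp?$. Participant $\ch e$ runs $T'$, with $\pp!$ read as $o_\pp?$ and $\pp?$ as $i_\pp!$. The next theorem is a multiparty form of the connection between binary subtyping and pairs of communicating machines used in~\cite{LY17}.

\begin{thm}\label{thm:sub}
$T\leqslant T'$ if and only if $\Nt(T,T')$ has progress.
\end{thm}
\begin{proof}
Trees $U$ and $V$ as in the definition resolve the output choices of $\ch s$ and $\ch e$, respectively. So they determine a complete lockstep computation, and every complete lockstep computation arises in this way.

Assume progress. The history determined by $U$ and $V$ is perfect, so it consists of maximal paths $W$ of $U$ and $W'$ of $V$ satisfying (a). If an output $x$ precedes an input $y$ in $W'$, then $\ch e$ reads $x$ before sending $y$. Hence $\ch s$ sends $x$ before reading $y$. So (b) holds, and $W\lesssim W'$.

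Assume $T\leqslant T'$, and take $W\lesssim W'$ for given $U$ and $V$. By induction on the computation, $\ch s$ follows $W$ and $\ch e$ follows $W'$: outputs are fixed by $U$ and $V$, and inputs by (a). Suppose that one of them stops before the end of its path. By (a), it waits for a message that the other has not sent, so the other also stops early. Then $\ch s$ waits for some $y$ that $\ch e$ has not sent, and $\ch e$ waits for some $x$ that $\ch s$ has not sent. So the output $x$ precedes the input $y$ in $W'$ and follows it in $W$, contradicting (b). Hence the history is $(W,W')$, and it is perfect by (a).
\end{proof}

\begin{cor}\label{cor:sub}
Precise asynchronous multiparty subtyping is decidable on the pairs $T,T'$ for which $\Nt(T,T')$ has finite choice width. Given a view and $k$ in unary, whether $T\leqslant T'$ and $\Nt(T,T')$ is $k$-buffered is decidable in polynomial space, and in polynomial time for fixed $k$ and a fixed number of roles.
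\end{cor}

There is no limit here on how far outputs of data are anticipated or inputs of data are delayed, and both types may contain input and output choices.

\section{Related and future works}\label{sec:related}

Our calculus and the progress property come from~\cite{DGD23}, and Definition~\ref{def:view}(\ref{v2}) is inspired by the indistinguishable messages used there. In that paper indistinguishability strengthens a sound test. Here it leads to an exact abstraction. Example~\ref{ex:audit} is out of reach of the progress theorem of~\cite{DGD23}, whichever algorithm is used for balancing. We do not claim the converse inclusion: the sound algorithms of~\cite{DGD23,BCLYZ21,BKM24} may succeed on inputs of infinite choice width, where our procedure may diverge. The single-choice fragments of~\cite{BCZ17,LY17,BCZ18} give networks with at most one branching channel, the simplest instance of Lemma~\ref{lem:forest}.

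Lemma~\ref{lem:real} exploits the determinacy of processes that read from one channel at a time, which goes back to Kahn~\cite{Kah74}. It is analogous to the classical fact that token counts characterise reachability in live marked graphs~\cite{CHEP71}. Relaxing executions to counting constraints is a well-known source of sufficient conditions for correctness~\cite{CA95,SA10}. Theorem~\ref{thm:char} identifies a relaxation that loses nothing for sessions. Detecting a wrong label by comparing two positions is borrowed from the functionality test for transducers~\cite{GI83}.

Tree-width was brought to the verification of queue systems in~\cite{MP11}. The idea of testing a bound $k$ by looking for behaviours of width $k+1$ appears in~\cite{BDFLLS21}. In those works the graph contains all the messages. The $k$-multiparty compatibility of~\cite{LY19} is also PSPACE-complete, but it bounds all messages, and it asks that pending actions \emph{can} occur, not that they must. Reachability for machines whose channel words lie in bounded languages is decided in~\cite{BFS22} by reduction to counter machines. Decidable topologies for reachability are classified in~\cite{LMP08} for FIFO channels and in~\cite{CHS14} for a mixture of FIFO and bag channels. In Theorem~\ref{thm:topology} the non-branching channels are arbitrary FIFO channels with any number of labels, a setting in which reachability is undecidable. To the best of our knowledge, no complete procedure for progress or for multiparty subtyping was known that constrains only the messages selecting branches.

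Several questions remain. The exact complexity of Theorem~\ref{thm:main}(1) is open. Our proofs do not cover inputs that race between different channels, nor liveness properties that assume fairness of output choices, such as fair termination. Finally, it would be interesting to present the positive answers of our procedure as typing derivations, with global types that mention only signals.

\end{document}
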